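\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\tang}{tang}
\DeclareMathOperator{\PSL}{PSL}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\HH{\mathbb H}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\OO{\mathcal O}

\begin{document}

\title{Canonical rings of smooth foliations on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the canonical ring of a smooth foliation by curves of general type on a projective threefold is finitely generated. The only obstruction is an invariant irreducible quotient of the bidisk carrying one of its tautological foliations. This answers, for these foliations, a question of Cascini and Spicer. We also show that the obstruction occurs. Thus, from dimension three on, finite generation can fail for foliations of general type without singular points.
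\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The canonical ring of a complex projective manifold is finitely generated \cite{BCHM}. The canonical ring
\[
R(X,K_\F)=\bigoplus_{m\ge 0}H^0(X,mK_\F)
\]
of a foliation $\F$ need not be, even when $K_\F$ is nef and big. On surfaces McQuillan found the exact reason. The ring of a relatively minimal foliation of general type is finitely generated if and only if there is no elliptic Gorenstein leaf, that is, no cycle of invariant rational curves on which $K_\F$ has degree zero \cite[Theorem IV.2.2 and Corollary IV.2.3]{McQ}. Cascini and Spicer ask whether there is a similar characterization in higher dimensions \cite[Question 5.12]{CS}.

Our purpose is to give such a characterization for smooth foliations by curves on threefolds. Singular points are allowed provided that they avoid the locus where $K_\F$ fails to be ample. We do not answer the question for arbitrary singularities, rank or dimension.

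All varieties are defined over $\C$. A foliation by curves $\F$ on a manifold $X$ is a saturated invertible subsheaf $T\F\subset TX$. Its dual is the canonical bundle $K_\F$. The foliation is smooth where a local generator of $T\F$ does not vanish, and a smooth foliation on a projective manifold is of general type when $K_\F$ is big. By a compact leaf we mean an invariant compact irreducible curve along which $\F$ is smooth.

\subsection{Previous results}
Three lines of earlier work are close to ours.

\subsubsection{Surfaces}
An elliptic Gorenstein leaf passes through singular points of the foliation, so McQuillan's obstruction is absent for smooth foliations. These were classified by Brunella \cite{Br97}.

Let $\HH$ be the upper half-plane and let $\Gamma\subset \PSL(2,\R)^2$ be an irreducible lattice. The two factors of $\HH\times\HH$ induce two \emph{tautological foliations} on $\Gamma\backslash(\HH\times\HH)$. Brunella and McQuillan proved that, up to birational equivalence, these are the only foliations on surfaces for which abundance fails \cite{Br03,McQ}. They are not of general type.

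\subsubsection{Families of curves}
Keel \cite{Keel} showed that, for $g\ge 3$, the relative dualizing sheaf of the universal curve over $\overline M_g$ is nef and big but not semiample in characteristic zero. The foliation by the fibers is singular at the nodes, and his argument uses the nodal fibers.

\subsubsection{Perturbations of the canonical bundle}
Positive results are available after modifying $K_\F$. Cascini and Spicer proved a base point free theorem for codimension one foliations on threefolds in the presence of an ample boundary \cite{CS21}. For algebraically integrable foliations, finite generation for combinations of $K_\F$ and $K_X$ is studied in \cite{CHL}. These theorems do not apply to $K_\F$ itself.

\subsection{The null locus}
If $L$ is a nef and big line bundle, $\Null(L)$ denotes the union of the positive dimensional subvarieties $V$ with $L^{\dim V}\cdot V=0$. It is empty exactly when $L$ is ample. Our starting point holds in every dimension.

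\begin{THM}\label{TI:A}
Let $\F$ be a foliation by curves on a projective manifold $X$, with $K_\F$ nef and big. Then $\Null(K_\F)$ is invariant. If $\F$ is smooth along $\Null(K_\F)$, then every irreducible component of this set has dimension at least two.
\end{THM}

A smooth foliation by curves of general type has nef canonical bundle (Lemma \ref{L:nef}). It therefore satisfies the hypotheses of this theorem and, on a threefold, those of the next two.

\subsection{Structure theorem}
A smooth invariant surface $V\subset X$, along which $\F$ is smooth, will be called a \emph{modular surface} of $\F$ if $V\simeq\Gamma\backslash(\HH\times\HH)$ for an irreducible, cocompact and torsion free lattice $\Gamma$, and $\F_{|V}$ is one of the tautological foliations. On a threefold, the rest of the null locus is made of suspensions.

\begin{THM}\label{TI:B}
Let $\F$ be a foliation by curves on a smooth projective threefold. Assume that $K_\F$ is nef and big and that $\F$ is smooth along $\Null(K_\F)$. After finitely many blow-ups of compact leaves, $\Null(K_\F)$ is a simple normal crossing divisor, and each of its connected components $Z$ is of one of the following types.
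\begin{enumerate}
\item $Z$ is a modular surface.
\item A finite \'etale covering of $Z$ has the form $G\backslash(\HH\times\Phi)$. Here $\Phi$ is a compact connected nodal curve with smooth components, $G\subset\PSL(2,\R)$ is a cocompact torsion free lattice acting diagonally, and the leaves are the images of the curves $\HH\times\{\varphi\}$.
\end{enumerate}
\end{THM}

The main point is the discreteness of $G$. Each irreducible component of $Z$ comes with its own Fuchsian group. These groups are commensurable, but commensurable lattices may generate a dense subgroup of $\PSL(2,\R)$. We exclude this by means of the linear holonomy of the double curves of $Z$.

\subsection{Finite generation}
The following analogue of McQuillan's theorem is our main result.

\begin{THM}\label{TI:C}
Let $\F$ be a smooth foliation by curves of general type on a smooth projective threefold $X$. More generally, let $\F$ be as in Theorem \ref{TI:B}. The following assertions are equivalent.
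\begin{enumerate}
\item The ring $R(X,K_\F)$ is finitely generated.
\item The line bundle $K_\F$ is semiample.
\item The foliation $\F$ has no modular surface.
\end{enumerate}
\end{THM}

Under (3), Theorem \ref{TI:B} gives semiampleness on the reduced null locus. In positive characteristic this would be enough by Keel's theorem \cite{Keel}, but over $\C$ there are infinitesimal obstructions. We interpret them as vector fields on a hyperbolic curve with coefficients in flat bundles with virtually solvable monodromy, and this forces them to vanish.

\subsection{Examples}
Condition (3) is not automatic.

\begin{THM}\label{TI:D}
There exists a smooth foliation by curves $\F$ on a smooth projective threefold $X$ such that $K_\F$ is big and has positive degree on every curve, and such that $\F$ has two modular surfaces. The ring $R(X,K_\F)$ is not finitely generated.
\end{THM}

The threefold is a conic bundle, obtained by compactifying an energy level in the cotangent bundle of a quotient of the bidisk. Taking products gives, in every dimension $n\ge3$, smooth codimension two foliations of general type whose canonical ring is not finitely generated.

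\section{The null locus}

Throughout the paper we write $L=K_\F$, and we use additive notation for line bundles.

\subsection{Nef and big line bundles}
We use two general facts about a nef and big line bundle $L$ on a projective manifold. By the theorem of Zariski and Wilson, its section ring is finitely generated if and only if $L$ is semiample \cite[Theorem 2.3.15]{Laz}. By Nakamaye's theorem, $\Null(L)$ is the augmented base locus of $L$; moreover $L$ is not big on any irreducible component of this locus, see \cite{Nak} and \cite[\S 10.3]{Laz}. We may therefore fix an integer $k>0$ and an ample line bundle $A$ such that, as sets,
\begin{equation}\label{E:Bs}
\Bs|kL-A|=\Null(L).
\end{equation}

\begin{lemma}\label{L:nef}
A smooth foliation by curves of general type has nef canonical bundle.
\end{lemma}
\begin{proof}
If $L\cdot C<0$, then $T\F$ is ample on $C$. By the theorem of Bogomolov and McQuillan, the leaf through a general point of $C$ is then a rational curve, see \cite{BM} and \cite[Theorem 1]{KST}. By Reeb stability the nearby leaves are rational as well. They fill an open set and $L$ has degree $-2$ on them, so $L$ is not big.
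\end{proof}

\begin{lemma}\label{L:genus}
If $L$ is nef and big, then every compact leaf has genus at least two.
\end{lemma}
\begin{proof}
On a compact leaf $C$ we have $L_{|C}=K_C$, so $C$ is not rational. Suppose that it is elliptic. Its conormal bundle $N^*$ is flat for Bott's connection and $\pi_1(C)$ is abelian. Hence every $\mathrm{Sym}^jN^*$ is a successive extension of line bundles of degree zero. The leading term along $C$ of a non-zero section of $kL-A$ is a non-zero section of $\mathrm{Sym}^jN^*\otimes \OO_C(-A)$ for some $j\ge0$. No such section exists.
\end{proof}

\subsection{Proof of Theorem \ref{TI:A}}
We expand sections along the leaves, as in \cite{BM}. Let $V$ be an irreducible component of $\Null(L)$ and suppose that it is not invariant. The germ of leaf through a general point of $V$ is not contained in $\Null(L)$. By \eqref{E:Bs}, some $s\in H^0(X,kL-A)$ does not vanish identically on it.

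Locally, regard $s$ as a function and let $\xi$ generate $T\F$. There is a smallest $j$ such that $\xi^j(s)$ does not vanish identically on $V$. If $u$ and $w$ are units, then $(u\xi)^j(ws)$ is the sum of $u^jw\,\xi^j(s)$ and a combination of the $\xi^i(s)$ with $i<j$. Thus $j$ does not depend on the choices, and the functions $\xi^j(s)_{|V}$ form a non-zero section of $((k+j)L-A)_{|V}$. It follows that $L_{|V}$ is big, a contradiction.

If $\F$ is smooth along $\Null(L)$, a component of dimension one is a compact leaf of $L$-degree zero. This is excluded by Lemma \ref{L:genus}. \qed

\section{Structure theorem}\label{S:structure}

In this section $X$ and $\F$ satisfy the hypotheses of Theorem \ref{TI:B}.

\subsection{Reduction to normal crossings}\label{S:snc}
By Theorem \ref{TI:A}, $\Null(L)$ is an invariant divisor. In a flow box it is the product of a disk in a leaf and a plane curve. In particular its singular set is a finite union of compact leaves.

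Blowing up such a leaf amounts to blowing up a point in the transversal. The lifted foliation is smooth along the exceptional divisor, its canonical bundle is the pull-back of $L$, and its null locus is the preimage of $\Null(L)$. By embedded resolution of plane curves, finitely many of these blow-ups produce normal crossings. Blowing up the double curves once more makes the components smooth.

From now on we assume that $\Null(L)$ has simple normal crossings, and we choose $k$ and $A$ as in \eqref{E:Bs} on this model. There are no triple points, and the double curves are compact leaves.

\subsection{Irreducible components}
We need the following part of the birational classification of foliations, due to McQuillan and Brunella; see \cite{McQ,Br03} and \cite[Chapter 9]{Br15}.

\begin{thm}\label{T:class}
Let $\G$ be a foliation with reduced singularities on a smooth projective surface. Assume that $K_\G$ is pseudo-effective of numerical dimension one. Then either $K_\G$ has Kodaira dimension one, or $\G$ is birational to a tautological foliation on the quotient of $\HH\times\HH$ by an irreducible lattice.
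\end{thm}

We also use Brunella's formula $\tang(\G,C)=K_\G\cdot C+C^2$ for a non-invariant irreducible curve $C$ \cite[Chapter 2]{Br15}. The left hand side is non-negative. It is zero only if $C$ is smooth and everywhere transverse to $\G$.

\begin{prop}\label{P:components}
An irreducible component $V$ of $\Null(L)$ is either a modular surface, or admits a fibration $g:V\to B$ onto a curve, with connected fibers, such that:
\begin{enumerate}
\item every fiber is a multiple $m_bF_b$ of a smooth curve transverse to $\F_{|V}$;
\item $K_B+\sum(1-1/m_b)\,b$ has positive degree and its pull-back is $L_{|V}$;
\item $V\cdot F_b<0$.
\end{enumerate}
\end{prop}

In the second case we say that $V$ is \emph{fibered}.

\begin{proof}
The foliation $\G=\F_{|V}$ is smooth, and $K_\G=L_{|V}$ is nef with $K_\G^2=0$. Write a member of $|kL-A|$ as $aV+M$, with $a\ge1$ and $V\not\subset M$. Then
\begin{equation}\label{E:big}
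(kL-aV)_{|V}\sim(A+M)_{|V}\quad\text{is big.}
\end{equation}

Suppose first that $K_\G\equiv0$. By Lemma \ref{L:genus} there is no invariant curve in $V$, so the tangency formula gives $C^2\ge0$ for every curve $C\subset V$. The big class $-V_{|V}$ is then nef, and so it has positive square. On the other hand, derivation along $\F$ defines a partial connection on $\OO_V(-V)$. Its first Chern class therefore comes from $H^1(V,N^*_\G)$ and has square zero; this is Bott's vanishing theorem \cite{BB}. This contradiction shows that $K_\G$ has numerical dimension one, and Theorem \ref{T:class} applies.

Assume that $K_\G$ has Kodaira dimension one. The moving part of a suitable multiple of $K_\G$ has square zero and is orthogonal to $K_\G$. It defines a fibration $g:V\to B$ with connected fibers, on whose components $K_\G$ has degree zero. Such a component $F$ is not invariant, by Lemma \ref{L:genus}. Hence
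\[
0\le\tang(\G,F)=F^2\le0 .
\]
So $F$ is smooth and transverse to $\G$, and by Zariski's lemma it is the support of a whole fiber. This proves (1). The map $dg:T\G\to g^*TB$ vanishes exactly on $\sum(m_b-1)F_b$. Since $K_\G$ is nef and not numerically trivial, (2) follows. Intersecting \eqref{E:big} with $F_b$ gives (3).

In the remaining case, $\G$ is birational to a tautological foliation on the Baily--Borel compactification $Y$ of some $\Gamma\backslash(\HH\times\HH)$. Let $W$ be a smooth surface dominating $V$ and $Y$ birationally. The minimal resolution of $Y$ has invariant rational exceptional curves and a reduced foliation \cite[Chapter 9]{Br15}. Blow-ups of reduced foliations have invariant exceptional curves. Hence all the curves contracted by $W\to Y$ or by $W\to V$ are invariant and rational.

Since $V$ has no invariant rational curve, $W\to V$ factors through a morphism $Y\to V$. Since the leaves in $Y$ are dense, $Y$ has no invariant curve, and this morphism contracts nothing. Thus $Y\simeq V$ is smooth. Cusps are singular points of $Y$. So are the images of points with non-trivial stabilizer, because an irreducible lattice contains no reflections. Therefore $\Gamma$ is cocompact and torsion free.
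\end{proof}

A modular surface has no compact leaf, so it meets no other component of $\Null(L)$. For the rest of the section we fix a connected component $Z$ of $\Null(L)$ whose irreducible components are all fibered.

\subsection{The developing map}

\begin{lemma}\label{L:develop}
There is a subgroup $G\subset\PSL(2,\R)$, not yet known to be discrete, and a Galois covering $\HH\times\Phi\to Z$ with group $G$ acting diagonally, such that the leaves lift to the curves $\HH\times\{\varphi\}$. The curve $\Phi$ is connected and nodal. Each of its irreducible components is smooth and compact, and contains finitely many nodes.
\end{lemma}
\begin{proof}
Let $V\subset Z$ be a component. By Proposition \ref{P:components}, the base of $g$ is a hyperbolic orbifold $\Gamma_V\backslash\HH$, and $g$ lifts locally to submersions $V\supset U\to\HH$ which are \'etale on the leaves. The germs of these lifts form a Galois covering $\hat V\to V$ with group $\Gamma_V$. The induced map $\hat V\to\HH$ is a proper submersion with connected fibers.

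Call a germ of holomorphic map $(Z,z)\to\HH$ a \emph{chart} if, on each component through $z$, it is a local lift followed by an element of $\PSL(2,\R)$. Let $C\subset V\cap V'$ be a double curve. The local lifts on $V$ induce a conformal metric of curvature $-1$ on the compact curve $C$, which must be its Poincar\'e metric. The same holds for $V'$. So the restrictions to $C$ of a local lift on $V$ and of a local lift on $V'$ differ by a unique element of $\PSL(2,\R)$. Functions on two transverse branches which agree on their intersection glue. Hence, at every point of $Z$, the group $\PSL(2,\R)$ acts simply transitively on the charts.

Let $\hat Z$ be a connected component of the space of germs of charts. It is a Galois covering of $Z$ with group $G\subset\PSL(2,\R)$, and evaluation gives an equivariant map $h:\hat Z\to\HH$. Up to an automorphism of $\HH$, the restriction of $h$ to an irreducible component is one of the maps $\hat V\to\HH$. It is proper and its fibers are transverse to the foliation. By Ehresmann's theorem each leaf is mapped isomorphically onto $\HH$. Transport along the leaves identifies $\hat Z$ with $\HH\times\Phi$, where $\Phi$ is a fiber of $h$. The action is diagonal because $G$ permutes both the leaves and the fibers of $h$.
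\end{proof}

\subsection{Discreteness of the monodromy}

\begin{prop}\label{P:discrete}
The group $G$ is discrete.
\end{prop}
\begin{proof}
If $Z=V$ is irreducible, then $G$ is conjugate to $\Gamma_V$. Otherwise let $\varphi$ be a node of $\Phi$. The curve $\HH\times\{\varphi\}$ covers a double curve of $Z$, so the stabilizer $G_\varphi$ is a cocompact torsion free lattice. It preserves each of the two branches at $\varphi$, since they lie over different components of $Z$. Let $K_\varphi\subset G_\varphi$ be the subgroup acting trivially on the tangent lines of both branches. It contains the commutator subgroup of $G_\varphi$. Hence it is discrete and not abelian.

We claim that $K_\varphi\subset K_\psi$ whenever $\varphi$ and $\psi$ are distinct nodes on the same component $\Phi_0$. Let $\gamma\in K_\varphi$. It induces an automorphism of $\Phi_0$ which fixes $\varphi$ with derivative $1$. If $\Phi_0$ has positive genus, this automorphism has finite order and so it is the identity. If $\Phi_0$ is rational, it is a translation of $\Phi_0\setminus\{\varphi\}\simeq\C$ which preserves the finite non-empty set of the other nodes. Again it is the identity.

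Let $V$ be the image of $\HH\times\Phi_0$. Bott's connection identifies the lift of the normal bundle $N_{V/X}$ with the pull-back of a line bundle $N_0$ on $\Phi_0$, on which the stabilizer of $\Phi_0$ acts. As $\Phi_0$ is compact, $\gamma$ acts on $N_0$ by a scalar. Along a double curve $C\subset V\cap V'$ we have $(N_{V/X})_{|C}=N_{C/V'}$, compatibly with Bott's connections. So the fiber of $N_0$ at a node is equivariantly identified with the tangent line of the other branch. At $\varphi$ this shows that the scalar is $1$. At $\psi$ it then shows that $\gamma\in K_\psi$, as claimed.

Since $\Phi$ is connected, all the groups $K_\varphi$ are equal to a single group $K$. It is normal in $G$ because $\gamma K_\varphi\gamma^{-1}=K_{\gamma\varphi}$. The identity component of the closure of $G$ normalizes the discrete group $K$, and therefore centralizes it. The centralizer of a non-trivial element of $\PSL(2,\R)$ is abelian, while $K$ is not. So this identity component is trivial.
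\end{proof}

\subsection{Proof of Theorem \ref{TI:B}}
Perform the blow-ups of \S\ref{S:snc}. By Proposition \ref{P:components}, a connected component $Z$ which is not a modular surface has only fibered components. Lemma \ref{L:develop} and Proposition \ref{P:discrete} give $Z=G\backslash(\HH\times\Phi)$ with $G$ discrete. The group $G$ is cocompact since $Z$ is compact. Replacing it by a torsion free subgroup of finite index replaces $Z$ by a finite \'etale covering. Then $\Phi$ is a fiber of the projection to $G\backslash\HH$, and so it is compact. \qed

\section{Finite generation}\label{S:fg}

\subsection{Notation}
We keep the model of \S\ref{S:snc} and consider a connected component of $\Null(L)$ of type (2). Choose an open neighborhood which retracts onto it by deformation, and extend to this neighborhood the covering given by Theorem \ref{TI:B}. Until \S\ref{S:proofC} we work on the resulting foliated manifold. It contains a compact invariant divisor $Z$ with a fibration
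\[
f:Z=G\backslash(\HH\times\Phi)\longrightarrow B=G\backslash\HH .
\]
The curve $B$ has genus at least two, $f$ is \'etale on the leaves, and $f_*\OO_Z=\OO_B$.

An effective divisor $D$ with support $Z$ will be regarded as a complex space. Direct images of sheaves on $D$ are taken under the continuous map $f$. We do not claim that $f$ extends to a morphism $D\to B$.

\subsection{A vanishing lemma}
Let $V$ be an irreducible component of $Z$ and put
\[
\mathcal J=\OO(-D)/\OO(-D-V)=\OO_V(-D),\qquad \mathcal R=R^1f_*\mathcal J .
\]
Vector fields tangent to $\F$ preserve both ideals. This gives a partial connection on $\mathcal J$, and hence a connection $\nabla$ on $\mathcal R$.

\begin{lemma}\label{L:vanishing}
If $\mathcal Q$ is a quotient of $\mathcal R$ by a flat subbundle, then $H^0(B,TB\otimes\mathcal Q)=0$.
\end{lemma}
\begin{proof}
The preimage of $V$ is $\HH\times\Phi_V$, where $\Phi_V$ is a disjoint union of components of $\Phi$. The partial connection identifies the lift of $\mathcal J$ with the pull-back of a $G$-linearized line bundle $\mathcal J_0$ on $\Phi_V$. The monodromy of $\mathcal R$ is the action of $G$ on $H^1(\Phi_V,\mathcal J_0)$.

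If $\Phi\simeq\P^1$, then $D$ is a multiple of $V$. By Proposition \ref{P:components}(3), $\mathcal J_0$ has positive degree, and so $\mathcal R=0$.

Otherwise every component of $\Phi$ has positive genus or contains a node. A subgroup of finite index in $G$ preserves all the components and fixes all the nodes. It acts on each component through a virtually solvable group, and an element acting trivially on a component acts there on $\mathcal J_0$ by a scalar. So the monodromy of $\mathcal R$, and that of $\mathcal Q$, is virtually solvable. By the Lie--Kolchin theorem, $\mathcal Q$ becomes a successive extension of flat line bundles on a finite \'etale covering of $B$. The lemma follows because $\deg TB<0$.
\end{proof}

\subsection{Infinitesimal neighborhoods}

\begin{prop}\label{P:lift}
For every effective divisor $D$ with support $Z$, the morphism of sheaves $f_*\OO_D\to\OO_B$ is surjective.
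\end{prop}
\begin{proof}
This is clear for $D=Z$. We assume it for $D$ and prove it for $D+V$, where $V$ is a component of $Z$. The exact sequence
\[
0\longrightarrow\mathcal J\longrightarrow\OO_{D+V}\longrightarrow\OO_D\longrightarrow0
\]
has a connecting map $\delta:f_*\OO_D\to\mathcal R$. If $a_\alpha$ are local extensions of a section $a$ to the ambient manifold, then $\delta(a)$ is the class of the cocycle $a_\alpha-a_\beta$. Since $\OO(-Z)$ annihilates $\mathcal J$, we get
\begin{equation}\label{E:Leibniz}
\delta(ab)=\bar a\,\delta(b)+\bar b\,\delta(a),
\end{equation}
where the bar denotes the image in $\OO_B$. Let $\mathcal N$ be the kernel of $f_*\OO_D\to\OO_B$, and let $\mathcal R'\subset\mathcal R$ be the image sheaf $\delta(\mathcal N)$.

We first show that $\mathcal R'$ is a flat subbundle. By induction, over a small disk $U\subset B$ there is a section $t$ of $f_*\OO_D$ such that $\bar t$ is a coordinate. It defines a proper morphism $D_{|f^{-1}(U)}\to U$, which makes $\mathcal N$ a coherent $\OO_U$-module. By \eqref{E:Leibniz} the restriction of $\delta$ to $\mathcal N$ is $\OO_U$-linear. So $\mathcal R'$ is a coherent subsheaf of $\mathcal R$.

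Let $t_\alpha$ be local extensions of $t$, and let $v_\alpha$ be the vector field tangent to $\F$ with $v_\alpha(t_\alpha)=1$. Since $t_\alpha-t_\beta$ lies in the invariant ideal $\OO(-D)$, the difference $v_\alpha-v_\beta$ is a section of $\OO(-D)\otimes T\F$. Thus the $v_\alpha$ define a derivation $v$ of $\OO_D$ over $U$, which preserves $\mathcal N$. Let $n$ be a section of $\mathcal N$, with local extensions $n_\alpha\in\OO(-Z)$. Then
\[
v_\alpha(n_\alpha)-v_\beta(n_\beta)=v_\alpha(n_\alpha-n_\beta)+(v_\alpha-v_\beta)(n_\beta).
\]
As $Z$ is invariant, the last term lies in $\OO(-D-Z)$, so it vanishes in $\mathcal J$. This says that
\[
\delta(v(n))=\nabla_{\partial/\partial\bar t}\,\delta(n).
\]
Therefore $\mathcal R'$ is preserved by $\nabla$, and it is a flat subbundle.

Put $\mathcal Q=\mathcal R/\mathcal R'$. By \eqref{E:Leibniz}, $\delta$ induces a derivation $\OO_B=f_*\OO_D/\mathcal N\to\mathcal Q$, that is, a global section of $TB\otimes\mathcal Q$. It vanishes by Lemma \ref{L:vanishing}. Hence for every germ $a$ of $f_*\OO_D$ there is a germ $n$ of $\mathcal N$ with $\delta(a-n)=0$. The germ $a-n$ extends to $D+V$ and has the same image as $a$ in $\OO_B$.
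\end{proof}

\begin{prop}\label{P:thick}
For every effective divisor $D$ with support $Z$, the line bundle $mL_{|D}$ is globally generated for all large $m$.
\end{prop}
\begin{proof}
Let $\mathcal A=f_*\OO_D$, and let $\mathcal N$ and $t$ be as above. The leafwise differential of $t$ trivializes $L_{|D}$ over $U$. So $\mathcal M_m=f_*(mL_{|D})$ is an invertible $\mathcal A$-module, and $\mathcal M_m/\mathcal N\mathcal M_m=\OO_B(mK_B)$.

The ideal $\mathcal N$ is nilpotent. The graded pieces of the filtration $\mathcal N^i\mathcal M_m$ are the coherent $\OO_B$-modules $(\mathcal N^i/\mathcal N^{i+1})\otimes\OO_B(mK_B)$, which have no $H^1$ when $m$ is large. Hence $H^0(D,mL)\to H^0(B,mK_B)$ is surjective for large $m$. The target has no base points, and $L_{|Z}=f^*K_B$.
\end{proof}

\subsection{Proof of Theorem \ref{TI:C}}\label{S:proofC}
Assertions (1) and (2) are equivalent by the theorem of Zariski and Wilson.

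Let $S=\Gamma\backslash(\HH\times\HH)$, with $\Gamma$ irreducible, cocompact and torsion free, and write $\Omega^1_S=K_1\oplus K_2$. The class of $K_i$ is represented by a positive multiple of the Poincar\'e form of the $i$-th factor. As the tautological foliations have no compact leaves, it follows that
\begin{equation}\label{E:Ki}
K_i^2=0\qquad\text{and}\qquad K_i\cdot C>0\ \text{ for every curve } C\subset S .
\end{equation}
A semiample line bundle with positive degree on all curves is ample, so $K_i$ is not semiample. The restriction of $L$ to a modular surface is one of the $K_i$. Thus (2) implies (3).

Assume (3). It suffices to prove semiampleness on the model of \S\ref{S:snc}. No modular surface appears on it. Indeed, such a surface is not ruled and has no compact leaf, so it would be disjoint from the exceptional divisors and would descend to $X$. Hence all the components of $\Null(L)$ are fibered. We may assume that $\Null(L)$ is not empty.

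Write $|kL-A|=E+|M|$, where $E$ is the fixed part. By \eqref{E:Bs} the support of $E$ is $\Null(L)$. The base locus of $|M|$ has dimension at most one, so only finitely many curves have negative $M$-degree. A curve of $L$-degree zero is a reduced fiber in a fibered component. A multiple of it is numerically equivalent to a general fiber, so its $M$-degree is non-negative. Consequently $M+k'L$ is nef for some $k'>0$, and
\[
A'=(k+k')L-E\sim A+(M+k'L)
\]
is ample. Fix $j>0$ with $jA'-K_X$ ample. For $m\ge j(k+k')$ the divisor $mL-jE-K_X$ is ample, and Kodaira's vanishing theorem shows that
\begin{equation}\label{E:restriction}
H^0(X,mL)\longrightarrow H^0(jE,mL)
\end{equation}
is surjective.

Let $z\in\Null(L)$, and pull back to the covering used above the connected component of $jE$ through $z$. For large $m$, Proposition \ref{P:thick} gives a section of $mL$ on this pull-back which vanishes at no preimage of $z$. Its norm is a section of a large multiple of $L$ on that component of $jE$, and it does not vanish at $z$. Extend it by zero on the other connected components and lift it by \eqref{E:restriction}. This shows that $z$ is not in the stable base locus of $L$. That locus is contained in $\Null(L)$ by \eqref{E:Bs}, so it is empty. \qed

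\section{Examples}

A smooth hypersurface of a symplectic manifold carries a smooth foliation by curves, its characteristic foliation; see \cite{HV} for the projective case. We apply this classical construction in a cotangent bundle, and choose the hypersurface so that the foliation remains smooth at infinity.

\subsection{The base surface}
A quaternion division algebra over a real quadratic field, split at both real places, provides irreducible, cocompact and torsion free lattices $\Gamma\subset\PSL(2,\R)^2$, see \cite{Shavel}. These groups are residually finite.

Consider a tower of finite Galois \'etale coverings of a compact Hermitian locally symmetric manifold of non-compact type, whose fundamental groups have trivial intersection. By a theorem of Yeung \cite{Yeung}, the canonical bundle is very ample on all sufficiently high members of the tower. We may therefore choose $\Gamma$ so that $S=\Gamma\backslash(\HH\times\HH)$ has very ample canonical bundle. Fix a section
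\[
c\in H^0(S,K_1\otimes K_2)=H^0(S,K_S)
\]
with smooth zero divisor.

\subsection{The foliation}
Let $(x,y)$ be local coordinates on $S$ coming from the two factors. Write a cotangent vector as $p\,dx+q\,dy$, and write $c=c(x,y)\,dx\otimes dy$. The equation
\[
pq=c(x,y)
\]
defines a hypersurface $X^\circ\subset T^*S$. It is smooth because $c$ and $dc$ have no common zero.

Let $X$ be its closure in the completion of $T^*S$ to a $\P^2$-bundle, and let $\pi:X\to S$ be the projection. In homogeneous fiber coordinates, $X$ is given by $pq=cw^2$. The complement of $X^\circ$ consists of two disjoint sections
\[
D_1=\{(0:1:0)\}\qquad\text{and}\qquad D_2=\{(1:0:0)\}.
\]
Near $D_1$ the functions $x$, $y$ and $u=w/q$ are coordinates on $X$, and on $X^\circ$ we have $q=1/u$ and $p=cu$. The situation near $D_2$ is symmetric. So $X$ is a smooth projective threefold.

The Hamiltonian vector field of $pq-c$ is
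\[
\xi=q\frac{\partial}{\partial x}+p\frac{\partial}{\partial y}+c_x\frac{\partial}{\partial p}+c_y\frac{\partial}{\partial q}.
\]
It is tangent to $X^\circ$ and vanishes nowhere on it. The function $pq-c$ is the local expression of a section of the pull-back of $K_S$. When it is multiplied by a unit, its Hamiltonian vector field along $X^\circ$ is multiplied by the same unit. Hence the local fields $\xi$ form a nowhere vanishing section of $TX^\circ\otimes\pi^*K_S$.

Near $D_1$ we compute
\[
u\,\xi=\frac{\partial}{\partial x}+c\,u^2\frac{\partial}{\partial y}-c_y\,u^3\frac{\partial}{\partial u}.
\]
This field is holomorphic and nowhere zero, and it restricts to $\partial/\partial x$ on $D_1=\{u=0\}$. The same holds near $D_2$ with $x$ and $y$ exchanged. We obtain a smooth foliation $\F$ on $X$, having $D_1$ and $D_2$ as modular surfaces, with
\begin{equation}\label{E:KF}
L=K_\F=\pi^*K_S+D_1+D_2\qquad\text{and}\qquad L_{|D_i}=K_i .
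\end{equation}

\subsection{Proof of Theorem \ref{TI:D}}
Let $C\subset X$ be an irreducible curve. If $C\subset D_i$, then $L\cdot C>0$ by \eqref{E:Ki}. Otherwise
\[
L\cdot C=K_S\cdot\pi_*C+(D_1+D_2)\cdot C
\]
is a sum of two non-negative terms. The first is positive unless $C$ lies in a fiber of $\pi$. In that case $C$ is a plane curve and meets the line at infinity, so the second is positive. Thus $L$ has positive degree on every curve.

By \eqref{E:KF} and \eqref{E:Ki} we have $L^2\cdot D_i=0$. Since $L$ has degree two on the fibers of $\pi$,
\[
L^3=L^2\cdot\pi^*K_S=L\cdot(\pi^*K_S)^2+(K_1+K_2)\cdot K_S=3K_S^2>0 .
\]
Hence $L$ is big. By Theorem \ref{TI:C} the ring $R(X,K_\F)$ is not finitely generated. \qed

\begin{remark}
If $Y$ is a projective manifold with ample canonical bundle, then $T\F\oplus TY$ defines a smooth foliation of codimension two on $X\times Y$. Its canonical bundle is nef and big but not semiample. This gives the higher dimensional examples announced in the Introduction.

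The construction also works when $S$ is a product of two curves of genus at least two. Then $D_1$ and $D_2$ are fibered components of the null locus, so both types in Theorem \ref{TI:B} occur.
\end{remark}

\subsection{A final remark}
Beyond the classification of foliated surfaces, the proof of Theorem \ref{TI:C} uses twice that $\Phi$ is a curve: to obtain the normal subgroup in Proposition \ref{P:discrete}, and to obtain solvable monodromy in Lemma \ref{L:vanishing}. When $\Phi$ has higher dimension, a semisimple group may act non-trivially on $H^1(\Phi_V,\mathcal J_0)$, and the proof of the lemma breaks down. For smooth foliations by curves of general type in dimension at least four, we do not know whether semiampleness of $K_\F$ on the reduced null locus implies finite generation.

\end{document}
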